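\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tH}{\tilde H}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tcH}{\tilde{\mathcal{H}}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Curl}{\operatorname{\mathbf{curl}}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{Calder\'on formulae for electromagnetic and elastic\\ diffraction by open surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study electromagnetic scattering by a smooth, orientable, perfectly conducting open surface of arbitrary shape and topology. We construct a weighted operator $T^\omega_k$, built from surface derivatives and elementary kernels, whose composition with the electric field integral operator $T_k$ satisfies the Calder\'on formula $T_kT^\omega_k=-I/4+K$, with $K$ compact in the energy space. The resulting second-kind equation is uniquely solvable for every wavenumber $k>0$, and its condition number stays bounded as $k\to0$. To our knowledge, closed-form regularizers that produce second-kind equations for this problem were previously available only for special geometries. The same kernels yield uniquely solvable second-kind equations for three-dimensional elastic cracks, thin rigid inclusions and Stokes flow past sheets. There are three ingredients: 1)~insertion of the square-root edge weight into the kernels, a weight also used by Lintner and Bruno for open arcs; 2)~exact evaluation of the composite operator on a half-plane, which reveals a non-compact edge term with eigenvalue $-1/8$ and an explicit matrix kernel that cancels it; and 3)~a comparison in conformal coordinates, which shows that curvature and frequency contribute only compact terms.
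\end{abstract}

\section{Introduction\label{intro}}

Reflector antennas, printed circuits and perforated shields are commonly modelled as perfectly conducting surfaces with an edge. Cracks in solids and thin sheets in viscous fluids give rise to problems of the same geometric type. Since the same boundary values must be attained on both sides of such a surface, the jump relations of potential theory produce no identity term, and the classical integral equations are of the first kind. For the Maxwell system one obtains the electric field integral equation (EFIE). On a smooth closed surface the EFIE operator, composed with a rotated copy of itself, equals $-I/4$ plus a compact operator~\cite{Nedelec}. This Calder\'on formula is the basis of a widely used class of iterative solvers~\cite{CN,Andriulli}. It fails in the presence of an edge.

This paper provides a Calder\'on formula for the EFIE on open surfaces. For every smooth orientable screen we exhibit an invertible operator $T^\omega_k$ such that both $T_kT^\omega_k$ and $T^\omega_kT_k$ equal $-I/4$ plus a compact operator. The kernels in $T^\omega_k$ are weakly singular, independent of the frequency, and given by elementary expressions in $x-y$, an edge weight $\omega$ and the gradient of $\omega^2$. Application of $T^\omega_k$ requires neither a parametrization of the screen over a reference domain nor the solution of an auxiliary problem. We obtain corresponding formulae for the single-layer and hypersingular operators of isotropic elasticity and for the single-layer operator of Stokes flow.

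A precedent for such formulae is the work of Lintner and Bruno~\cite{LB} on scalar diffraction by arcs in the plane. They repair the Calder\'on formula by building the square-root edge behavior of the solutions~\cite{CDD} into the operators. They then evaluate the weighted composition exactly for a straight arc at zero frequency, where it differs from $-I/4$ by a non-compact term of Ces\`aro type, invert it explicitly, and treat curvature and frequency as compact perturbations. Our argument has a similar outline, with the half-plane in place of the straight arc and with the weight entering through a function of two points. A non-compact term appears here as well. It turns out to be a multiple of a projection, and it can be removed altogether.

The Fredholm property and unique solvability of the EFIE on screens are well understood~\cite{IS,BC}, so regularizers exist in the abstract. The difficulty is to write one down. Analytical regularization methods do so for canonical shapes on which the static problem separates; see~\cite{Nosich}. For the flat disc, Hiptmair, Jerez-Hanckes and Urz\'ua-Torres~\cite{HJU} gave closed forms for the inverses of the two scalar Laplace operators. The result closest to ours is due to Hiptmair and Urz\'ua-Torres~\cite{HU1}, who invert the EFIE operator up to compact terms on topologically simple screens. Their inverse is the solution operator of a set of variational problems, and it is on the flat disc that these problems become free of inversions of non-local operators. Transplanting the disc operators to other screens gives mesh-independent condition numbers~\cite{HU2,GSU}. It does not give identity plus compact in general, since the transplantation changes the principal symbol. In elasticity, weighted formulae for arcs in two dimensions were proved in~\cite{XY}. In three dimensions Bruno and Yin~\cite{BY} pointed out that no open-surface Calder\'on formula was known, and they reported that the computed eigenvalues of the elastic analogue of the weighted composition of~\cite{LB,BL3} appear to approach the origin.

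(Several of our tools are classical. The arctangent kernel below is modelled on Riesz's Green function for $(-\Delta)^{1/2}$~\cite{Riesz}, and on the unit disc it is a multiple of the kernel of~\cite{HJU}. We use Wiener--Hopf factorization as in~\cite{Eskin} and a simple form of Simonenko's local principle~\cite{Simonenko}. Uniqueness is enforced by an imaginary term, as in combined-field equations. The influence of non-contractible loops at low frequency is known from closed surfaces~\cite{Cools}. What we add is the matrix edge kernel $E$ and the identities on general screens that follow from it. Our results concern the continuous operators: we make no claims about discretization, about edges with corners, or about the limit $k\to\infty$.)

Section~\ref{sec2} fixes the notation and states Theorems~\ref{thm1} and~\ref{thm2}. The half-plane is treated in Section~\ref{sec3}. Section~\ref{sec4} transfers the half-plane identities to curved screens and proves the necessary injectivity results, and Section~\ref{sec5} completes the proofs. Appendix~\ref{appA} contains a kernel estimate, and Appendix~\ref{appB} shows by an explicit computation on the disc what happens when the edge kernel is left out.

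\section{Preliminaries\label{sec2}}

Let $\Sigma\subset\R^3$ be a smooth closed surface with unit normal $\bn$. The screen $\Gamma$ is a non-empty open subset of $\Sigma$ whose closure is a smooth surface with boundary. Each component of $\overline\Gamma$ is assumed to have a non-empty boundary, so that $\R^3\setminus\overline\Gamma$ is connected. There is no other topological restriction. Smooth means $C^\infty$, and bicontinuous means bounded with a bounded inverse. The essential spectrum of an operator $A$ is the set of $z\in\C$ for which $A-z$ is not Fredholm. We write $A\equiv A'$ when $A-A'$ is compact.

\subsection{Background}

Let $\tH^s$ be the space of elements of $H^s(\Sigma)$ supported in $\overline\Gamma$, and let $H^s$ be the space of restrictions to $\Gamma$ of elements of $H^s(\Sigma)$. The spaces $\tH^s$ and $H^{-s}$ are dual under the bilinear pairing $\pr\cdot\cdot$ that extends integration over $\Gamma$; see~\cite[Ch.~3]{McLean}. A subscript $t$ indicates tangential vector fields. We denote by $\nabla$ and $\dv$ the surface gradient and divergence, and we set $\Curl\psi=\nabla\psi\times\bn$ and $\curl e=\dv(e\times\bn)$. Derivatives of elements of $\tH^s$ are always taken on all of $\Sigma$. The energy spaces for currents and for tangential electric fields are
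\[
X=\{j\in\tH^{-1/2}_t:\dv j\in\tH^{-1/2}\},\qquad
Y=\{e\in H^{-1/2}_t:\curl e\in H^{-1/2}\},
\]
with the graph norms. Extending $f$ and $e$ to $\Sigma$ and integrating by parts there, we have
\begin{align}
\pr{\nabla f}{j}&=-\pr{f}{\dv j}&&\text{for $(f,j)$ in $H^{1/2}\times\tH^{1/2}_t$ or in $H^{3/2}\times X$},\label{ibp1}\\
\pr{e}{\Curl\psi}&=\pr{\curl e}{\psi}&&\text{for $(e,\psi)\in Y\times\tH^{3/2}$}.\label{ibp2}
\end{align}

The single-layer operator is
\[
S_k[f](x)=\int_\Gamma\frac{e^{ik|x-y|}}{4\pi|x-y|}f(y)\,ds_y,\qquad S=S_0 .
\]
When this or any other integral operator acts on a space of tangential fields, it is applied to the field as a $\C^3$-valued function and the result is projected onto the tangent plane. The operator $S_k$ is the restriction to $\Gamma$ of a classical pseudodifferential operator on $\Sigma$ with principal symbol $1/(2|\xi|)$. It maps $\tH^{-1/2}$ into $H^{1/2}$, it is norm-continuous in $k\ge0$, and $\pr{Sf}{\bar f}>0$ for $f\neq0$~\cite{Nedelec,McLean}.

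For $k>0$, the current induced on $\Gamma$ by an incident electric field with tangential part $e^{\rm inc}$ solves the EFIE
\begin{equation}\label{efie}
T_k j=-e^{\rm inc},\qquad T_k=ikS_k+\frac ik\nabla S_k\dv:\ X\to Y .
\end{equation}

\subsection{Open-surface Calder\'on formulae}

Let $\omega>0$ be any function on $\Gamma$ such that
\begin{equation}\label{weight}
\rho=\omega^2/2\in C^\infty(\overline\Gamma),\qquad \rho=0\ \text{ and }\ |\nabla\rho|=1\ \text{ on }\partial\Gamma .
\end{equation}
For instance, $\rho$ may equal the distance to the edge near $\partial\Gamma$. On the unit disc one may take $\omega=\sqrt{1-|x|^2}$. Put $\nu=\frac12(\nabla\rho(x)+\nabla\rho(y))$ and define the $3\times3$ matrix
\[
M(x,y)=\big(\rho(x)+\rho(y)\big)I+(x-y)\nu^T-\nu(x-y)^T .
\]
We introduce the weighted operators $B$, $E$ and $Q$ with kernels
\begin{align}
B(x,y)&=\frac{1}{2\pi^2|x-y|}\arctan\frac{\omega(x)\omega(y)}{|x-y|}
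=\frac{\omega(x)\omega(y)}{2\pi^2}\int_0^1\frac{d\theta}{|x-y|^2+4\theta^2\rho(x)\rho(y)},\label{Bdef}\\
E(x,y)&=\frac{\omega(x)\omega(y)}{\pi^2}\,\frac{M(x,y)^2}{\big(|x-y|^2+4\rho(x)\rho(y)\big)^2},\label{Edef}\\
Q(x,y)&=\omega(x)\omega(y)\,e^{-|x-y|^2}.\label{Qdef}
\end{align}
All three operators are real and symmetric, since $M(y,x)=M(x,y)^T$. By Lemma~\ref{BEmodel} they map $H^{-1/2}$ into $\tH^{1/2}$. The edge operator $E$ acts on tangential fields only, and on such fields we set
\[
\bB=B+E,\qquad \bB_+=\bB+iQ .
\]

To account for the topology, let $b$ be the first Betti number of $\Gamma$. Fix real divergence-free tangential fields $h_1,\dots,h_b\in C^\infty_c(\Gamma)$ such that the closed one-forms associated with $\bn\times h_i$ represent a basis of the compactly supported cohomology $H^1_c(\Gamma;\R)$. These are smooth loop currents around the holes and handles of $\Gamma$; there are none if $\Gamma$ is simply connected. Our regularizing operator is
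\begin{equation}\label{Tomega}
T^\omega_k=-ik\,\bB_++\frac ik Z,\qquad
Ze=\Curl\,(B-iQ)\curl e+\sum_{i=1}^b\pr{e}{h_i}h_i .
\end{equation}

\begin{theorem}\label{thm1}
Let $k>0$.
\begin{itemize}
\item[(i)] The operators $T_k:X\to Y$ and $T^\omega_k:Y\to X$ are bicontinuous, and
\begin{equation}\label{calderon}
T_kT^\omega_k=-\frac I4+K_k,\qquad T^\omega_kT_k=-\frac I4+K'_k,
\end{equation}
where $K_k:Y\to Y$ and $K'_k:X\to X$ are compact.
\item[(ii)] For each $k_0>0$, both compositions and their inverses are bounded uniformly for $0<k\le k_0$.
\item[(iii)] If $E$ is omitted from $T^\omega_k$, the first composition becomes $-I/4+\Pi/8$ plus a compact operator. Here $\Pi$ is independent of $k$ and $\Pi^2\equiv\Pi$. The essential spectrum of the composition is then exactly $\{-\frac14,-\frac18\}$.
\end{itemize}
\end{theorem}

Thus the substitution $j=T^\omega_ke$ turns~\eqref{efie} into an equivalent Fredholm equation of the second kind, with no spurious resonances. In particular, GMRES converges superlinearly when applied to this equation in the Hilbert space $Y$~\cite{Moret}.

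For the second theorem let $m=\pm1$, and let $L:(\tH^{m/2})^3\to(H^{-m/2})^3$ be the restriction to $\Gamma$ of a classical pseudodifferential operator on $\Sigma$ with principal symbol
\begin{equation}\label{symbol}
\tfrac12|\xi|^m\big(\alpha P+\beta(I-P)\big),\qquad\text{$\alpha,\beta$ positive constants},
\end{equation}
where $P$ is the orthogonal projection of $\C^3$ onto the span of $\bn\times\xi$. The operators of static and time-harmonic isotropic elasticity, with Lam\'e constants $\lambda$ and $\mu$, have this form~\cite{CS,AAL}:
\[
\begin{array}{llll}
\text{single-layer operator (rigid inclusion):}&m=-1,&\alpha=\dfrac1\mu,&\beta=\dfrac{\lambda+3\mu}{2\mu(\lambda+2\mu)};\\[3mm]
\text{minus the hypersingular operator (crack):}&m=1,&\alpha=\mu,&\beta=\dfrac{2\mu(\lambda+\mu)}{\lambda+2\mu}.
\end{array}
\]
The Stokes single-layer operator corresponds to the first line with $\lambda=\infty$. Let $L_0$ be a real symmetric operator of the same kind and with the same principal symbol as $L$; in the examples one takes the static operator. We define the scalar operators
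\[
B_1=B,\qquad B_{-1}=-\dv\bB\nabla,\qquad B_m:H^{-m/2}\to\tH^{m/2},
\]
and let them act on $\C^3$-valued functions one Cartesian component at a time.

\begin{theorem}\label{thm2}
Let $c=(\alpha+\beta)/2$ and $A=4LB_m$. Then $(A-\alpha)(A-\beta)(A-c)$ is compact on $(H^{-m/2})^3$, and the essential spectrum of $A$ is exactly $\{\alpha,\beta,c\}$. Further, the operator
\[
L^\omega=4B_m\,q(4L_0B_m)+iQ,\qquad q(z)=\frac{z^2-3cz+\alpha\beta+2c^2}{\alpha\beta c},
\]
satisfies $LL^\omega=I+K$ with $K$ compact. If $L$ is injective, then $L^\omega$ and $LL^\omega$ are bicontinuous.
\end{theorem}

In the examples, injectivity of $L$ is the classical uniqueness property of the exterior problem. Polynomial compactness is familiar in elasticity on closed surfaces~\cite{AKM,BY}. In Theorem~\ref{thm2} the values $\alpha$ and $\beta$ come from the symbol, while the value $c$ is produced by the edge.

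\section{Half-plane at zero frequency: operators $B^\flat$, $E^\flat$ and $\Pi^\flat$\label{sec3}}

\subsection{Factorization and the operator $B^\flat$}

Let $\R^2_+=\{u\in\R^2:u_2>0\}$; operators on $\R^2_+$ carry the superscript $\flat$. For $|s|<1$ let $\dot H^s$ be the homogeneous Sobolev space on $\R^2$, with norm $\|(-\Delta)^{s/2}f\|_{L^2}$. We write $\tcH^s$ for its subspace of elements supported in $\overline{\R^2_+}$, and $\cH^s$ for the space of restrictions to $\R^2_+$. For $u,v\in\R^2_+$ we use the notation
\begin{equation}\label{notation}
r=|u-v|,\quad t=u_1-v_1,\quad\sigma=u_2+v_2,\quad w=2\sqrt{u_2v_2},\quad r_*=\sqrt{r^2+w^2}=\sqrt{t^2+\sigma^2}.
\end{equation}

All operators in this section commute with translations along the edge. We may therefore take the Fourier transform in $u_1$, so that $\partial_1$ becomes $i\xi_1$, and compute for each fixed $\xi_1\ne0$ with functions of $y=u_2$. We write $a=|\xi_1|$ and $\partial=d/dy$. Recall that $e^{-a\sigma}$ is the transform in $t$ of the Poisson kernel $\sigma/(\pi(\sigma^2+t^2))$.

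Let $R_\pm$ be the Fourier multipliers with symbols $(a\pm i\xi_2)^{-1/2}$. Each symbol has modulus $|\xi|^{-1/2}$, and their product is $|\xi|^{-1}$. The operator $R_\pm$ is convolution with $\kappa(\pm y)$, where
\[
\kappa(y)=(\pi y)^{-1/2}e^{-ay}\quad(y>0),\qquad\kappa(y)=0\quad(y<0),
\]
and $R_\pm^{-1}=R_\pm(a\pm\partial)$. Hence $R_+$ and its inverse preserve support in $y\ge0$. Likewise $R_-$ and its inverse preserve support in $y\le0$, and so they act on restrictions to $y>0$. We obtain isometric isomorphisms
\begin{equation}\label{iso}
\tcH^{-1/2}\xrightarrow{R_+}L^2(\R^2_+)\xrightarrow{R_+}\tcH^{1/2},\qquad
\cH^{-1/2}\xrightarrow{R_-}L^2(\R^2_+)\xrightarrow{R_-}\cH^{1/2}.
\end{equation}
Products of $R_\pm$ and their inverses will denote compositions of these maps. In particular, the half-plane single-layer and hypersingular operators, whose symbols are $\frac12|\xi|^{-1}$ and $\frac12|\xi|$, are
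\begin{equation}\label{Sflat}
S^\flat=\tfrac12R_-R_+,\qquad\curl S^\flat\Curl=\tfrac12R_-^{-1}R_+^{-1}.
\end{equation}
The first lemma is Riesz's formula, with a short derivation included for completeness.

\begin{lemma}\label{Bflat}
The operator $B^\flat=\frac12R_+R_-:\cH^{-1/2}\to\tcH^{1/2}$ has the kernel
\[
B^\flat(u,v)=\frac{\arctan(w/r)}{2\pi^2r},
\]
and $\curl S^\flat\Curl B^\flat=I/4$.
\end{lemma}
\begin{proof}
The last assertion follows from~\eqref{Sflat}. For fixed $\xi_1$ the kernel of $B^\flat$ is
\[
\frac12\int_0^{\min(u_2,v_2)}\kappa(u_2-y)\kappa(v_2-y)\,dy=\int_0^{\min(u_2,v_2)}\frac{e^{-a(\sigma-2y)}}{\pi\eta}\,dy,
\]
where $\eta=2\sqrt{(u_2-y)(v_2-y)}$. We invert the Fourier transform and use the relations $(\sigma-2y)^2+t^2=\eta^2+r^2$ and $\eta\,d\eta=-2(\sigma-2y)\,dy$. The result is $(2\pi^2)^{-1}\int_0^w(\eta^2+r^2)^{-1}d\eta$.
\end{proof}

\subsection{The edge term and the operator $E^\flat$}

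The electromagnetic problem also requires an inverse of $S^\flat$. On the whole plane $-\dv S\nabla=(4S)^{-1}$, which suggests the operator $-\dv B^\flat\nabla$. The edge, however, contributes an additional term. In this subsection $\pr\kappa\varphi=\int_0^\infty\kappa\varphi\,dy$.

\begin{lemma}\label{defect}
For $\varphi\in\cH^{1/2}$ we have, for almost every $\xi_1$,
\[
-\dv B^\flat\nabla\varphi=\tfrac12R_+^{-1}R_-^{-1}\varphi-\tfrac a2\pr\kappa\varphi\,\kappa .
\]
\end{lemma}
\begin{proof}
By density we may assume that $\varphi$ is smooth and rapidly decreasing on $[0,\infty)$. Let $g=R_-\varphi$, so that $g(0)=\pr\kappa\varphi$ and $R_-\partial\varphi=\partial g$. Denoting extension by zero by $1_+$, we have
\begin{align*}
-2\dv B^\flat\nabla\varphi&=\kappa*\big[a^21_+g-\partial(1_+\partial g)\big],\\
R_+^{-1}R_-^{-1}\varphi&=\kappa*\big[(a+\partial)1_+(a-\partial)g\big]=\kappa*\big[a^21_+g-\partial(1_+\partial g)+a\,g(0)\delta\big].
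\end{align*}
The lemma follows by subtraction.
\end{proof}

The additional term has rank one for each $\xi_1$, but it is of the same order as the main term. We cancel it by an operator which can be placed between $\dv$ and $\nabla$. Let
\[
\zeta(y)=y\kappa(y),\qquad\bp=\begin{pmatrix}-i\operatorname{sgn}\xi_1\\1\end{pmatrix},\qquad\Theta=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\]
and define, for each $\xi_1$,
\begin{equation}\label{Eflatdef}
E^\flat e=2a\,\zeta\,\bp\int_0^\infty\zeta(y)\,\bar\bp\cdot e(y)\,dy .
\end{equation}

\begin{lemma}\label{Eflat}
The operator $E^\flat:(\cH^{-1/2})^2\to(\tcH^{1/2})^2$ is bounded and has the kernel
\[
E^\flat(u,v)=\frac{w\,(\sigma I-t\Theta)^2}{\pi^2r_*^4}.
\]
It satisfies
\begin{equation}\label{flatinverse}
B^\flat_{-1}:=-\dv(B^\flat+E^\flat)\nabla=\tfrac12R_+^{-1}R_-^{-1},\qquad S^\flat B^\flat_{-1}=I/4 .
\end{equation}
Further, $\Pi^\flat=-8S^\flat\dv E^\flat\nabla$ is a projection in $\cH^{1/2}$ different from $0$ and $I$, and
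\begin{equation}\label{range}
(\Pi^\flat-I)S^\flat\dv E^\flat=0 .
\end{equation}
\end{lemma}
\begin{proof}
Since $\zeta=\frac12R_+[e^{-ay}]$, we have $\|R_+^{-1}\zeta\|^2_{L^2(0,\infty)}=1/(8a)$. By~\eqref{iso} the norm of $E^\flat$ is at most $2a|\bp|^2/(8a)=1/2$. Next, $a\,\bp\bar\bp^T=aI+i\xi_1\Theta$, so for fixed $\xi_1$ the kernel is $(w/\pi)(aI+i\xi_1\Theta)e^{-a\sigma}$. Its inverse transform is
\[
\frac w\pi\,(-I\partial_\sigma+\Theta\,\partial_t)\frac{\sigma}{\pi(\sigma^2+t^2)}
=\frac w{\pi^2}\,\frac{(\sigma^2-t^2)I-2\sigma t\,\Theta}{r_*^4},
\]
which is the stated kernel because $\Theta^2=-I$.

We have $\zeta(0)=0$ and $(a+\partial)\zeta=\kappa/2$. Therefore
\[
\dv(\zeta\bp)=\tfrac12\kappa,\qquad
\int_0^\infty\zeta\,\bar\bp\cdot\nabla\varphi\,dy=\int_0^\infty\zeta\,(\partial-a)\varphi\,dy=-\tfrac12\pr\kappa\varphi ,
\]
and so $-\dv E^\flat\nabla\varphi=\frac a2\pr\kappa\varphi\kappa$. Together with Lemma~\ref{defect} and~\eqref{Sflat} this gives~\eqref{flatinverse}.

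Finally, $R_+\kappa=e^{-ay}$ and $\pr\kappa{e^{-ay}}=(2a)^{-1/2}$, whence $S^\flat\kappa=\frac12(2a)^{-1/2}e^{-ay}$ and
\[
\Pi^\flat\varphi=\sqrt{2a}\,\pr\kappa\varphi\,e^{-ay}.
\]
For each $\xi_1$ this is a projection onto the span of $e^{-ay}$. The range of $S^\flat\dv E^\flat$ lies in the same span, which proves~\eqref{range}.
\end{proof}

\begin{remark}
The range of $\Pi^\flat$ consists of harmonic functions. On this infinite-dimensional space the uncorrected composition $-S^\flat\dv B^\flat\nabla=I/4-\Pi^\flat/8$ has the eigenvalue $1/8$.
\end{remark}

\subsection{Spectrum of the elastic composition}

Let $L^\flat$ be the restriction to $\R^2_+$ of the multiplier~\eqref{symbol}, with $\bn=(0,0,1)$, and let $B^\flat_1=B^\flat$.

\begin{lemma}\label{Aflat}
The operator $A^\flat=4L^\flat B^\flat_m$ is similar to a self-adjoint operator whose spectrum is $\{\alpha,\beta,c\}$.
\end{lemma}
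\begin{proof}
Let $\mathcal P$ be the compression of the multiplier $P$ to $L^2(\R^2_+)^3$. Then
\[
L^\flat=\tfrac12R_-^{-m}\big(\beta+(\alpha-\beta)\mathcal P\big)R_+^{-m},\qquad B^\flat_m=\tfrac12R_+^mR_-^m,
\]
so $A^\flat$ is similar to $\beta+(\alpha-\beta)\mathcal P$. It suffices to show that the self-adjoint operator $2\mathcal P-I$ has spectrum $\{-1,0,1\}$. On the normal component it equals $-I$. On the tangential components, in the orthonormal basis $\bp/\sqrt2$, $\bar\bp/\sqrt2$, we have
\[
2P-I=I-\frac{2\xi\xi^T}{|\xi|^2}=\begin{pmatrix}0&\phi\\\bar\phi&0\end{pmatrix},\qquad\phi=\frac{a-i\xi_2}{a+i\xi_2}.
\]
The multiplier $\phi$ is the operator $(a-\partial)(a+\partial)^{-1}$. It is unitary on $L^2(\R)$ and preserves support in $y\ge0$, so its compression $U$ to $L^2(0,\infty)$ is an isometry. The kernel of $U^*=(a+\partial)(a-\partial)^{-1}$ is spanned by $e^{-ay}$. Thus the square of $\left(\begin{smallmatrix}0&U\\U^*&0\end{smallmatrix}\right)$ is a projection. The eigenvalues $\pm1$ and $0$ all occur, with eigenvectors $(Uf,\pm f)$ and $(e^{-ay},0)$.
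\end{proof}

\section{General properties of the operators $B$, $E$ and $T^\omega_k$\label{sec4}}

\subsection{Half-plane models}

By a \emph{chart} we mean a smooth orientation-preserving embedding $\Phi:\overline D\to\Sigma$ with the following properties. The open disc $D$ either is centered at the origin (an edge chart) or has its closure in $\R^2_+$. The set $D_+=D\cap\R^2_+$ is mapped onto $\Phi(D)\cap\Gamma$. Finally, $\Phi$ is conformal on $\overline{D_+}$.

Finitely many charts cover $\overline\Gamma$. At interior points we use isothermal coordinates. At an edge point we use isothermal coordinates on $\Sigma$, and we take the Riemann map from $\R^2_+$ onto a small, smooth, simply connected domain that coincides with $\Gamma$ near the point. By the Kellogg--Warschawski theorem~\cite[Ths.~3.5, 3.6]{Pommerenke} this map is smooth up to the boundary with non-vanishing derivative, and it therefore extends locally to a diffeomorphism.

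Let $\gamma=|\partial_1\Phi|$ and $\tau_i=\partial_i\Phi/\gamma$; the frame $\tau_1,\tau_2,\bn$ is orthonormal on $\overline{D_+}$. In a chart we represent functions by their pull-backs and vector fields by their components in this frame. \emph{In spaces of order $-1/2$ we also multiply the representative by $\gamma$.} Multiplication by $\chi\in C^\infty_c(D)$ is bounded from $\dot H^s$ to $H^s(\R^2)$ and from $H^s(\R^2)$ to $\dot H^s$ for $s=\pm1/2$, by the embedding $\dot H^{1/2}\subset L^4$ and duality. After such a cutoff we may thus pass freely between $H^s,\tH^s$ and $\cH^s,\tcH^s$. We write $\chi\Subset\chi'$ if $\chi,\chi'\in C_c^\infty(D)$ and $\chi'=1$ near the support of $\chi$. The dilations $\delta_\varepsilon f=\varepsilon^{s-1}f(\cdot/\varepsilon)$ are unitary on $\cH^s$ and on $\tcH^s$.

\begin{definition}
Let $F$ be a bounded operator between two of the spaces $H^{\pm1/2}$, $\tH^{\pm1/2}$, of scalar, tangential or $\C^3$-valued functions. Let $F^\flat$ be a bounded operator between the corresponding half-plane spaces which commutes with the dilations $\delta_\varepsilon$. We call $F^\flat$ a \emph{model} of $F$ if, in every chart and for all $\chi\Subset\chi'$, the operators
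\[
\chi F(1-\chi'),\qquad\chi F^\flat(1-\chi'),\qquad\chi(F-F^\flat)\chi'
\]
are compact.
\end{definition}

\begin{lemma}\label{calculus}
Linear combinations and products of models are models of the corresponding linear combinations and products. An operator $F$ with model $F^\flat$ is compact if and only if $F^\flat=0$.
\end{lemma}
\begin{proof}
The statement on linear combinations is clear. For a product $FG$ choose $\chi\Subset\chi_1\Subset\chi_2\Subset\chi'$. Then $\chi FG(1-\chi')\equiv\chi F\chi_1G(1-\chi')\equiv0$, and the same holds for the models. Also
\[
\chi FG\chi'\equiv(\chi F\chi_2)(\chi_1G\chi')\equiv(\chi F^\flat\chi_2)(\chi_1G^\flat\chi')\equiv\chi F^\flat G^\flat\chi'.
\]
If $F^\flat=0$, then $\chi F$ is compact for every $\chi$, and $F$ is compact by a partition of unity. Conversely, let $F$ be compact, and take an edge chart with $\chi=1$ near the origin. Then $\chi F^\flat$ is compact. For each $f$ the functions $\delta_\varepsilon f$ tend weakly to zero as $\varepsilon\to0$, since their Fourier transforms escape to infinity. Hence
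\[
\|\chi(\varepsilon\,\cdot)F^\flat f\|=\|\chi F^\flat\delta_\varepsilon f\|\to0 .
\]
As $\chi(\varepsilon\,\cdot)F^\flat f\to F^\flat f$ in the sense of distributions, $F^\flat f=0$.
\end{proof}

\begin{lemma}\label{Smodel}
The operators $\nabla$, $\dv$, $\curl$ and $\Curl$, acting from $H^{1/2}$ to $H^{-1/2}$ or from $\tH^{1/2}$ to $\tH^{-1/2}$, have their Euclidean counterparts as models. The operators $S_k$ and $L$ have the models $S^\flat$ and $L^\flat$.
\end{lemma}
\begin{proof}
Each of these operators has order $m=\pm1$. On $\overline{D_+}$ its principal symbol is $\gamma^{-m}\varsigma(\xi)$, where $\varsigma$ is the symbol of the proposed model. The factor $\gamma^{-m}$ is removed by our convention for spaces of order $-1/2$. This proves the claim for the differential operators, since they are local and terms of order zero are compact.

Let $F=S_k$ or $F=L$. The operator $\chi F(1-\chi')$ has a smooth kernel. The operator $\chi(F-F^\flat)\chi'$ is the restriction of a pseudodifferential operator whose principal symbol vanishes over $\R^2_+$. It therefore coincides with the restriction of an operator of order $m-1$, and it is compact. To treat $\chi F^\flat(1-\chi')$, split $\varsigma$ smoothly into a part supported in $|\xi|\le1$ and a part that vanishes near $\xi=0$. The second part contributes an operator whose kernel is a Schwartz function. The first part maps $\dot H^{m/2}$ continuously into the functions with bounded derivatives of all orders, by the Cauchy--Schwarz inequality and the local integrability of $|\xi|^m$. After multiplication by $\chi$ both contributions are compact.
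\end{proof}

\subsection{Boundedness and models of the weighted operators}

We use the notation~\eqref{notation}. For a function $f$ which is smooth off the diagonal of $\R^2_+\times\R^2_+$ (or of $D_+\times D_+$), and for $g>0$, we write $f\prec g$ if
\[
|\partial_u^{\mathbf i}\partial_v^{\mathbf j}f|\le C\,g\,\min(r,u_2)^{-|\mathbf i|}\min(r,v_2)^{-|\mathbf j|}\qquad\text{for all multi-indices with }|\mathbf i|,|\mathbf j|\le1 .
\]
The following rules are consequences of the product and chain rules.
\begin{itemize}
\item[(a)] Relations $\prec$ may be added and multiplied.
\item[(b)] If $0<f\prec f$ and $|F(s)|+|sF'(s)|+|s^2F''(s)|\le CG(s)$ for $s>0$, then $F(f)\prec G(f)$.
\item[(c)] Each of $r,u_2,v_2,w,r_*$ satisfies $f\prec f$, and $u-v\prec r$.
\item[(d)] A function which is smooth on $\overline{D_+}\times\overline{D_+}$ is $\prec1$, and it is $\prec r$ if it vanishes on the diagonal. If $f\prec1$ and $F$ is smooth near the closure of the range of $f$, then $F(f)\prec1$.
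\end{itemize}
Rule (b) applies to $F=\arctan$ with $G(s)=s/\sqrt{1+s^2}$, and $G(w/r)=w/r_*$. Since $r\le r_*$, it follows that
\begin{equation}\label{flatbounds}
B^\flat\prec\frac{w}{rr_*},\qquad E^\flat\prec\frac w{r_*^2}\le\frac{w}{rr_*}.
\end{equation}

\begin{lemma}\label{kernel}
Let $G$ be a kernel on $\R^2_+\times\R^2_+$.
\begin{itemize}
\item[(i)] If $G\prec w/r_*$ and $G$ vanishes outside a bounded set, then $G$ defines a compact operator from $\cH^{-1/2}$ to $\tcH^{1/2}$.
\item[(ii)] If $G\prec w/(rr_*)$ and $\chi\Subset\chi'$, then $\chi G(1-\chi')$ is compact between the same spaces.
\end{itemize}
\end{lemma}
\begin{proof}
See Appendix~\ref{appA}.
\end{proof}

\begin{lemma}\label{BEmodel}
The operators $B$ (on scalar functions and on tangential fields) and $E$ extend from $C_c^\infty(\Gamma)$ to bounded operators from $H^{-1/2}$ to $\tH^{1/2}$, with models $B^\flat$ and $E^\flat$. Their commutators with smooth functions are compact between these spaces, and so is $Q$.
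\end{lemma}
\begin{proof}
The extension of $\omega$ by zero lies in $W^{1,8/5}(\Sigma)\subset H^{3/4}(\Sigma)$. A kernel of the form $\omega(x)\omega(y)$ times a smooth function on $\overline\Gamma\times\overline\Gamma$ therefore maps $H^{-1/2}$ boundedly into $\tH^{3/4}$, and hence compactly into $\tH^{1/2}$. By~\eqref{Bdef}--\eqref{Qdef} this applies to $Q$, to $\chi B(1-\chi')$ and to $\chi E(1-\chi')$.

Now let $x=\Phi(u)$ and $y=\Phi(v)$ with $u,v\in D_+$. In the rest of the proof $\gamma$ and $\tau_i$ are evaluated at $v$ unless another argument is shown. The surface element is $\gamma^2dv$, and the representative of the density carries one factor $\gamma$. The kernels that represent $B$ and $E$ are thus $\gamma B(x,y)$ and $\gamma\,\tau_i(u)^TE(x,y)\tau_j$.

We have $x-y=N(u,v)(u-v)$, where the matrix $N$ is smooth and $N(v,v)$ has columns $\gamma\tau_1,\gamma\tau_2$. By~\eqref{weight},
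\[
\rho(x)=\gamma(u)\,u_2\big(1+u_2g_1(u)\big),\qquad\nabla\rho(x)=\tau_2(u)+u_2g_2(u)
\]
with $g_1,g_2$ smooth on $\overline{D_+}$. (In an interior chart these relations hold trivially.) The quotients $|x-y|/r$ and $\rho(x)/u_2$ are bounded above and below by positive constants, and $r,u_2,v_2\le r_*$. Rules (a)--(d) therefore give
\begin{equation}\label{logs}
|x-y|=\gamma re^{\epsilon_1},\qquad\omega(x)\omega(y)=\gamma we^{\epsilon_2},\qquad|x-y|^2+4\rho(x)\rho(y)=\gamma^2r_*^2e^{\epsilon_3},
\end{equation}
where $\epsilon_1\prec r$ and $\epsilon_2,\epsilon_3\prec r_*$.

Put $s=w/r$, $\epsilon=\epsilon_2-\epsilon_1$ and $F(s)=s/(1+s^2)=rw/r_*^2$. Then
\[
2\pi^2r\big(\gamma B(x,y)-B^\flat(u,v)\big)=(e^{-\epsilon_1}-1)\arctan(se^\epsilon)+\epsilon\int_0^1F(se^{\theta\epsilon})\,d\theta .
\]
The first term on the right is $\prec r\cdot w/r_*$, and the second is $\prec r_*\cdot rw/r_*^2$. Hence
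\begin{equation}\label{Bdiff}
\gamma B(x,y)-B^\flat(u,v)\prec w/r_* .
\end{equation}
On tangential fields the kernel acquires the factor $\tau_i(u)\cdot\tau_j$, which differs from $\delta_{ij}$ by a term $\prec r$. In view of~\eqref{flatbounds}, the estimate~\eqref{Bdiff} persists.

For $E$ we use the relations
\[
\rho(x)+\rho(y)-\gamma\sigma\prec r_*^2,\qquad\nu-\tau_2\prec r_*,\qquad x-y-\gamma\big(t\tau_1+(u_2-v_2)\tau_2\big)\prec r^2 .
\]
They imply that $M(x,y)-\gamma\big(\sigma I-t(\tau_2\tau_1^T-\tau_1\tau_2^T)\big)\prec r_*^2$. The matrix $\tau_2\tau_1^T-\tau_1\tau_2^T$ preserves the tangent plane at $y$, and it is represented there by $\Theta$. Consequently
\[
\tau_i(u)^TM(x,y)^2\tau_j-\gamma^2\big[(\sigma I-t\Theta)^2\big]_{ij}\prec r_*^3,
\]
and~\eqref{logs} yields
\begin{equation}\label{Ediff}
\gamma\,\tau_i(u)^TE(x,y)\tau_j-E^\flat_{ij}(u,v)\prec w/r_* .
\end{equation}

By~\eqref{Bdiff}, \eqref{Ediff} and Lemma~\ref{kernel}(i), the operators $\chi(B-B^\flat)\chi'$ and $\chi(E-E^\flat)\chi'$ are compact. By~\eqref{flatbounds} and Lemma~\ref{kernel}(ii), so are $\chi B^\flat(1-\chi')$ and $\chi E^\flat(1-\chi')$. Since $B^\flat$ and $E^\flat$ are bounded, a partition of unity shows that $B$ and $E$ are bounded, with the stated models. Finally, commutation with a smooth function multiplies the kernel by a factor $\prec r$, so that Lemma~\ref{kernel}(i) applies in each chart.
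\end{proof}

\begin{corollary}\label{scalar}
For every $k\ge0$,
\begin{equation}\label{scalarids}
\curl S_k\Curl B\equiv\frac I4\quad\text{on }H^{-1/2},\qquad S_k\dv\bB\nabla\equiv-\frac I4\quad\text{on }H^{1/2}.
\end{equation}
\end{corollary}
\begin{proof}
By Lemmas~\ref{Bflat} and~\ref{Eflat} the models satisfy these relations exactly. Now apply Lemmas~\ref{calculus}, \ref{Smodel} and~\ref{BEmodel}.
\end{proof}

\subsection{Injectivity of the operators $T^\omega_k$ and $T_k$}

We begin with two standard facts about the space $Y$.

\begin{lemma}\label{decomposition}
There are bounded operators $V:Y\to H^{1/2}_t$ and $W:Y\to H^{1/2}$ such that $e=Ve+\nabla We$ for all $e\in Y$. If $e\in Y$ satisfies $\curl e=0$ and $\pr e{h_i}=0$ for all $i$, then $e=\nabla f$ with $f\in H^{1/2}$.
\end{lemma}
\begin{proof}
On a bounded convex planar domain, the regularized Poincar\'e operators $P_1,P_2$ of~\cite{CM} map $H^s$ boundedly into $H^{s+1}$ for every real $s$, and $e=dP_1e+P_2de$ for every one-form $e$. We apply them in the domains $D_+$ of finitely many charts. In the $n$-th chart this gives $e=z_n+\nabla f_n$, where $z_n$ and $f_n$ depend linearly on $e$ and are bounded in $H^{1/2}$ by $C\|e\|_Y$. With a subordinate partition of unity $\chi_n$, set
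\[
Ve=\sum_n(\chi_nz_n-f_n\nabla\chi_n),\qquad We=\sum_n\chi_nf_n .
\]
Under the hypotheses of the second assertion, Poincar\'e duality for currents shows that $e=\nabla f$ for a distribution $f$ on $\Gamma$. Since $z_n=0$ in this case, $f-f_n$ is constant in each chart, and so $f\in H^{1/2}$.
\end{proof}

\begin{lemma}\label{Qpos}
If $f\in H^{-1/2}$ or $f\in H^{-1/2}_t$, and $f\ne0$, then $\pr{Qf}{\bar f}>0$.
\end{lemma}
\begin{proof}
It suffices to consider scalar $f$. The map $\psi\mapsto\pr f{\omega\psi}$ is a compactly supported distribution $g$ on $\R^3$, and
\[
\pr{Qf}{\bar f}=(4\pi)^{-3/2}\int_{\R^3}e^{-|\eta|^2/4}\,|g(e^{-i\eta\cdot x})|^2d\eta .
\]
This vanishes only if $g=0$. Every element of $C^\infty_c(\Gamma)$ has the form $\omega\psi$, so $g=0$ implies $f=0$.
\end{proof}

Since $\bB$ is real and symmetric, Lemma~\ref{Qpos} gives
\begin{equation}\label{imB}
\operatorname{Im}\pr{\bB_+e}{\bar e}=\pr{Qe}{\bar e}>0\qquad(0\ne e\in H^{-1/2}_t).
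\end{equation}

\begin{lemma}\label{Tomegainj}
For $k>0$ the operator $T^\omega_k:Y\to X$ is bounded and injective. Further, if $e\in Y$ and $Ze=0$, then $e=\nabla f$ with $f\in H^{1/2}$.
\end{lemma}
\begin{proof}
Boundedness follows from Lemma~\ref{BEmodel}, the inclusion $\tH^{1/2}_t\subset X$ and the identity $\dv Z=0$. Suppose that $Ze\in\tH^{1/2}_t$. Then $\psi=(B-iQ)\curl e$ satisfies $\Curl\psi\in\tH^{1/2}_t$, so $\psi\in\tH^{3/2}$. By~\eqref{ibp2},
\begin{equation}\label{Zform}
\pr{Ze}{\bar e}=\pr{(B-iQ)\curl e}{\curl\bar e}+\sum_i|\pr e{h_i}|^2 .
\end{equation}
If $T^\omega_ke=0$, then $Ze=k^2\bB_+e\in\tH^{1/2}_t$. The imaginary part of~\eqref{Zform} is non-positive, and~\eqref{imB} forces $e=0$. If instead $Ze=0$, the imaginary part of~\eqref{Zform} shows that $\curl e=0$. Then all $\pr e{h_i}$ vanish as well, and Lemma~\ref{decomposition} applies.
\end{proof}

The next result is classical~\cite{BC}; we recall the argument in our notation.

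\begin{lemma}\label{Tinj}
For $k>0$ the operator $T_k:X\to Y$ is injective.
\end{lemma}
\begin{proof}
If $T_kj=0$, then $\nabla S_k\dv j=-k^2S_kj\in H^{1/2}_t$. Hence $S_k\dv j\in H^{3/2}$, and~\eqref{ibp1} gives $k^2\pr{S_kj}{\bar j}=\pr{S_k\dv j}{\dv\bar j}$. The imaginary part of the kernel of $S_k$ is $k(4\pi)^{-2}\int_{|\theta|=1}e^{ik\theta\cdot(x-y)}d\theta$. Taking imaginary parts we therefore obtain $\int_{|\theta|=1}|\theta\times\hat\jmath(k\theta)|^2d\theta=0$, where $\hat\jmath$ is the Fourier transform of $j$ as a distribution on $\R^3$. The electric field $\mathcal E$ radiated by $j$ thus has a vanishing far field. By Rellich's lemma and analyticity, $\mathcal E=0$ in the connected set $\R^3\setminus\overline\Gamma$. Since $j\in X$, we have $\mathcal E\in L^2_{\rm loc}(\R^3)$, so $\mathcal E$ vanishes identically. Maxwell's equations in $\R^3$ now give $ikj=\nabla\times\nabla\times\mathcal E-k^2\mathcal E=0$.
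\end{proof}

\section{Calder\'on formulae: proofs of Theorems~\ref{thm1} and~\ref{thm2}\label{sec5}}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Since $\dv Z=0$ and $Z\nabla=0$, the terms containing $k^{-2}$ vanish in both compositions:
\begin{align}
J_k&:=T_kT^\omega_k=\nabla S_k\dv\bB_+-S_kZ+k^2S_k\bB_+,\label{Jk}\\
J'_k&:=T^\omega_kT_k=\bB_+\nabla S_k\dv-ZS_k+k^2\bB_+S_k .\label{Jk2}
\end{align}

(i) Let $K_k=J_k+I/4$. To show that $K_k$ is compact on $Y$, we show that $\curl K_k:Y\to H^{-1/2}$ and $K_k:Y\to H^{-1/2}_t$ are compact. The operator $S_k\bB_+:Y\to H^{1/2}_t$ is compact, because it factors through the embedding $\tH^{1/2}_t\subset\tH^{-1/2}_t$. The terms containing $Q$ or the fields $h_i$ are compact too. The first identity in~\eqref{scalarids} therefore gives
\[
\curl K_k\equiv\big(I/4-\curl S_k\Curl B\big)\curl\equiv0 .
\]
The last two terms in~\eqref{Jk} map $Y$ boundedly into $H^{1/2}_t$, and hence compactly into $H^{-1/2}_t$. By Lemma~\ref{decomposition} we thus have, as operators from $Y$ to $H^{-1/2}_t$,
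\[
K_k\equiv\big(\nabla S_k\dv\bB+I/4\big)V+\nabla\big(S_k\dv\bB\nabla+I/4\big)W .
\]
The first parenthesis is bounded on $H^{-1/2}_t$, and $V:Y\to H^{-1/2}_t$ is compact. The second parenthesis is compact on $H^{1/2}$ by~\eqref{scalarids}. This proves that $K_k$ is compact.

By Lemmas~\ref{Tomegainj} and~\ref{Tinj} the operator $J_k$ is injective, and by the Fredholm alternative it is bicontinuous. It follows that $T_k$ is surjective. Hence $T_k$ and $T^\omega_k=T_k^{-1}J_k$ are bicontinuous, and the second formula in~\eqref{calderon} holds with $K'_k=T_k^{-1}K_kT_k$.

(ii) The right-hand sides of~\eqref{Jk} and~\eqref{Jk2} are defined and norm-continuous for all $k\ge0$. In particular $J_0+I/4$ and $J'_0+I/4$ are compact. Since inversion is norm-continuous and $[0,k_0]$ is compact, it suffices to prove that $J_0$ and $J'_0$ are injective.

Let $J_0e=0$, and put $j=Ze$, $g=\dv\bB_+e$ and $\varphi=Sg$. Then $\nabla\varphi=Sj\in H^{1/2}_t$, so $\varphi\in H^{3/2}$. By~\eqref{ibp1}, $\pr{Sj}{\bar j}=-\pr\varphi{\dv\bar j}=0$. Hence $j=0$ and $\nabla\varphi=0$. Next, $\pr{Sg}{\bar g}=-\pr{\nabla\varphi}{\overline{\bB_+e}}=0$, so $g=0$. By Lemma~\ref{Tomegainj} we have $e=\nabla f$ with $f\in H^{1/2}$. Thus $\pr{\bB_+e}{\bar e}=-\pr g{\bar f}=0$, and $e=0$ by~\eqref{imB}.

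Let $J'_0j=0$, and put $\varphi=S\dv j$. Taking the divergence gives $\dv\bB_+\nabla\varphi=0$. Pairing with $\bar\varphi$ and using~\eqref{ibp1} and~\eqref{imB}, we obtain $\nabla\varphi=0$. Then $\pr{S\dv j}{\dv\bar j}=-\pr{\nabla\varphi}{\bar j}=0$, so $\dv j=0$. The equation now reads $ZSj=0$. By Lemma~\ref{Tomegainj}, $Sj=\nabla f$, and $f\in H^{3/2}$ because $Sj\in H^{1/2}_t$. Hence $\pr{Sj}{\bar j}=-\pr f{\dv\bar j}=0$, and $j=0$.

(iii) Let $\Pi=-8\nabla S\dv E:Y\to Y$. The operator $S_k-S:\tH^{-1/2}\to H^{1/2}$ is compact. By~\eqref{Jk} and part (i), the composition without $E$ therefore equals $-I/4+\Pi/8$ up to a compact operator. We have
\[
\Pi^2-\Pi=-8\nabla\big[(-8S\dv E\nabla-I)\,S\dv E\big].
\]
The operator in brackets maps $H^{-1/2}_t$ into $H^{1/2}$, and its model vanishes by~\eqref{range}. It is compact by Lemma~\ref{calculus}, and so $\Pi^2\equiv\Pi$. The operators $\Pi\nabla$ and $(I-\Pi)\nabla$, from $H^{1/2}$ to $H^{-1/2}_t$, have the models $\nabla\Pi^\flat$ and $\nabla(I-\Pi^\flat)$. These do not vanish, by Lemma~\ref{Eflat} and the injectivity of $\nabla$ on $\cH^{1/2}$. Hence neither $\Pi$ nor $I-\Pi$ is compact. Modulo compact operators, $\Pi$ is thus an idempotent different from $0$ and $I$, and its essential spectrum is $\{0,1\}$.
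\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Lemma~\ref{BEmodel} and the product rule, $B_1$ and $B_{-1}$ commute with smooth functions up to compact operators. It is therefore immaterial, modulo compact operators, whether they act in a chart on Cartesian components or on components in the frame $\tau_1,\tau_2,\bn$. By Lemmas~\ref{calculus}, \ref{Smodel} and~\ref{BEmodel}, $A$ has the model $A^\flat$. For a polynomial $p$, Lemmas~\ref{Aflat} and~\ref{calculus} now show that $p(A)$ is compact if and only if $p$ vanishes on $\{\alpha,\beta,c\}$. This determines the minimal polynomial of $A$ modulo compact operators, and the first two assertions follow.

The polynomial $zq(z)-1=(z-\alpha)(z-\beta)(z-c)/(\alpha\beta c)$ vanishes on this set. Since $L-L_0$ and $Q$ are compact, $LL^\omega\equiv Aq(A)\equiv I$. The operator $B_mq(4L_0B_m)$ is a real linear combination of $B_m$, $B_mL_0B_m$ and $B_mL_0B_mL_0B_m$, so it is real and symmetric. Hence $\operatorname{Im}\pr{L^\omega f}{\bar f}=\pr{Qf}{\bar f}$, and $L^\omega$ is injective by Lemma~\ref{Qpos}. If $L$ is injective, the Fredholm alternative shows that $LL^\omega$ is bicontinuous. Then $L$ is also surjective, and $L^\omega=L^{-1}(LL^\omega)$ is bicontinuous.
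\end{proof}

\appendix

\section{Proof of Lemma~\ref{kernel}\label{appA}}

We have $G\prec r^dw/r_*$, with $d=0$ in case (i) and $d=-1$ in case (ii). Extend $G$ by zero to $\R^2\times\R^2$. Choose $\vartheta\in C_c^\infty(\frac12,2)$ such that $\sum_{\ell\in2^{\mathbb Z}}\vartheta(r/\ell)=1$ for $r>0$, and put $G_\ell=\vartheta(r/\ell)G$. We claim that
\begin{equation}\label{dyadic}
\|G_\ell f\|_{\dot H^{3/4}}\le C\,\ell^{\,d+3/4}\|f\|_{\dot H^{-1/2}} .
\end{equation}

The rescaled kernel $g(u,v)=\ell^{-d}G_\ell(\ell u,\ell v)$ is supported in $\frac12\le r\le2$. Uniformly in $\ell$, it satisfies
\[
|\partial_u^{\mathbf i}\partial_v^{\mathbf j}g|\le C\min(1,u_2)^{\frac12-|\mathbf i|}\min(1,v_2)^{\frac12-|\mathbf j|}\qquad(|\mathbf i|,|\mathbf j|\le1,\ u_2,v_2>0).
\]
In particular $g$ and $\nabla_vg$ tend to zero as $u_2\to0$, and $g$ and $\nabla_ug$ tend to zero as $v_2\to0$. The extension by zero therefore produces no boundary terms in these derivatives.

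Let $\psi_n=\psi(\cdot-n)$, $n\in\mathbb Z^2$, be a smooth compactly supported partition of unity. Let $\psi'_n$ be the translates of a cutoff which equals one within distance $2$ of the support of $\psi$. For $p=8/5$ the function $y^{-1/2}$ belongs to $L^p(0,1)$. The kernels $\psi_n(u)g(u,v)$ are thus bounded in $W^{1,p}(\R^2;W^{1,p}(\R^2))$, uniformly in $n$ and $\ell$. Using the embeddings $W^{1,p}(\R^2)\subset H^{3/4}(\R^2)\subset H^{1/2}(\R^2)$ in each variable, we obtain
\[
\|\psi_n\,g[f]\|_{H^{3/4}(\R^2)}\le C\|\psi'_nf\|_{H^{-1/2}(\R^2)} .
\]
For every real $s$, the square of the $H^s(\R^2)$ norm of a function is equivalent to the sum of the squared norms of its products with the $\psi_n$, or with the $\psi'_n$~\cite[\S2.4.7]{Triebel}. Squaring and summing gives
\[
\|g[f]\|_{\dot H^{3/4}}\le C\|f\|_{H^{-1/2}(\R^2)}\le C\|f\|_{\dot H^{-1/2}} .
\]
Finally, $G_\ell f(u)=\ell^{d+2}g[f(\ell\,\cdot)](u/\ell)$ and $\|f(\ell\,\cdot)\|_{\dot H^s}=\ell^{s-1}\|f\|_{\dot H^s}$. This proves~\eqref{dyadic}.

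As a function of $v$, the kernel $g$ belongs to $\tcH^{1/2}$. Hence $G_\ell f$ depends only on the restriction of $f$ to $\R^2_+$, and the norm on the right of~\eqref{dyadic} may be replaced by that of $\cH^{-1/2}$. Also, $G_\ell f$ is supported in $\overline{\R^2_+}$.

In case (i) only scales $\ell\le C$ occur, and $\sum_{\ell\le C}\ell^{3/4}<\infty$. In case (ii) the supports of $\chi$ and $1-\chi'$ are at a positive distance, so only scales $\ell\ge C^{-1}$ contribute, and $\sum_{\ell\ge C^{-1}}\ell^{-1/4}<\infty$. Since $\dot H^{3/4}\subset L^8(\R^2)$, in both cases the operator maps $\cH^{-1/2}$ boundedly into the elements of $H^{3/4}(\R^2)$ supported in a fixed compact subset of $\overline{\R^2_+}$. This space is compactly embedded in $\tcH^{1/2}$. \qed

\section{The uncorrected composition on the disc\label{appB}}

We give an independent check of the eigenvalue $-1/8$ in Theorem~\ref{thm1}(iii). Let the screen be the unit disc, with $\omega=\sqrt{1-|x|^2}$, and let $z=x_1+ix_2$. In this case $4B$ is the exact inverse of $\curl S\Curl$~\cite{Riesz,HJU}. The formulae of Wolfe and Krenk, which are recalled in~\cite[\S4.1]{HJU}, give for $n\ge1$
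\[
S[z^n/\omega]=\frac{c_n}{4n}z^n,\qquad\curl S\Curl[\omega z^{n-1}]=\frac{c_n}2z^{n-1},\qquad c_n=\frac{\pi\,(2n)!}{4^n\,n!\,(n-1)!}.
\]
Since $\nabla z^n=nz^{n-1}(1,i)^T$ and $(\partial_1+i\partial_2)(\omega z^{n-1})=-z^n/\omega$, we find
\[
B\nabla z^n=\frac n{2c_n}\,\omega z^{n-1}\begin{pmatrix}1\\i\end{pmatrix},\qquad
S\dv B\nabla z^n=-\frac18z^n\qquad(n\ge1).
\]
Thus $-1/8$ is an eigenvalue of infinite multiplicity, and the second identity in~\eqref{scalarids} is false without $E$ even on the disc.

\begin{remark}
Section~4 of the arXiv version of~\cite{HJU} states a variational form for $S^{-1}$ which amounts to $S^{-1}=-4\dv B\nabla$ on functions orthogonal to $1/\omega$. The computation above shows that the two sides differ by a factor $2$ on the functions $z^n$. This has no bearing on the formula for the inverse of $\curl S\Curl$ quoted above, and the variational form is not used anywhere in this paper.
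\end{remark}

\end{document}
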